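\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[A short proof of a regularity criterion for NSE and MHD]
{A short proof of the Cheskidov--Dai regularity criterion for the
3D Navier--Stokes and MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheskidov and Dai showed that a regular solution of the 3D Navier--Stokes
or MHD equations stays regular at time $T$ if every high dyadic block of
the vorticity is small in $L^1_tL^\infty_x$ over the times when it lies
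below the dissipation wavenumber. We give a short proof, which treats one
dyadic shell at a time and uses no paraproduct decomposition. For MHD it
also extends the range of the exponent defining the wavenumber from
$2\le r<6$ to $2\le r<\infty$.

\bigskip

CLASSIFICATION CODE: 76D03, 35Q35.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$, magnetic field $b$ and pressure $P$ of an incompressible
conducting fluid in $\R^3$ obey the magnetohydrodynamics (MHD) system
\begin{equation}\label{MHD}
\begin{split}
u_t+u\cdot\nabla u-b\cdot\nabla b+\nabla P&=\nu\Delta u,\\
b_t+u\cdot\nabla b-b\cdot\nabla u&=\mu\Delta b,\\
\nabla\cdot u=\nabla\cdot b&=0.
\end{split}
\end{equation}
We take $\nu,\mu>0$ and divergence free initial data of finite energy, and
we put $\kappa=\min\{\nu,\mu\}$. The Navier--Stokes equations (NSE) are the
case $b\equiv0$. Both systems are preserved by the rescaling
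$(u,b)\mapsto\lambda(u,b)(\lambda x,\lambda^2t)$, and the criteria discussed
below are all critical for it.

The model for these criteria is due to Beale, Kato and Majda \cite{BKM}: no
singularity forms at time $T$ if $\nabla\times u\in L^1(0,T;L^\infty)$.
Planchon \cite{P} found that, for the Euler equations, the
Littlewood--Paley blocks of the vorticity can be integrated separately, so
that it suffices to have
\begin{equation}\label{Planchon}
\lim_{\varepsilon\to0}\ \sup_q\int_{T-\varepsilon}^T
\|\Delta_q(\nabla\times u)\|_\infty\,dt<c
\end{equation}
with $c$ small. For the NSE, Cheskidov and Shvydkoy \cite{CS14} introduced a
time-dependent dissipation wavenumber and showed that only the frequencies
below it need to be controlled.

For ideal MHD, the corresponding results of Caflisch, Klapper and Steele
\cite{CKS} and of Cannone, Chen and Miao \cite{CCM} involve both fields. In
the viscous case a hypothesis on $u$ is enough. Criteria of Prodi--Serrin
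type were proved by He and Xin \cite{HX} and by Zhou \cite{Zh}. Chen, Miao
and Zhang extended them to Besov spaces \cite{CMZ08} and proved that
\eqref{Planchon} suffices \cite{CMZ07}.

Cheskidov and Dai \cite{CD} combined the two refinements. Their dissipation
wavenumber is $\Lambda_r(t)=\lambda_{Q_r(t)}$, where
\begin{equation}\label{wave}
Q_r(t)=\min\Big\{q\in\mathbb N:\
\lambda_p^{-1+\frac3r}\|u_p(t)\|_r<c_r\kappa\ \text{ for all }p>q\Big\},
\end{equation}
$\lambda_q=2^q$, $u_p=\Delta_pu$, and $c_r$ is a small constant. This paper
gives a short proof of their main theorem, in the following form.

\begin{Theorem}\label{thm}
Let $2\le r<\infty$, or $2\le r\le\infty$ if $b\equiv0$. There is $c_r^*>0$,
depending only on $r$, for which the following is true whenever
$0<c_r\le c_r^*$. Every weak solution $(u,b)$ of \eqref{MHD} on $[0,T]$ that
is regular on $(0,T)$ and satisfies
\begin{equation}\label{criterion}
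\limsup_{q\to\infty}\int_{T/2}^T1_{q\le Q_r(t)}
\|\Delta_q(\nabla\times u)\|_\infty\,dt\le c_r
\end{equation}
is regular on $(0,T]$.
\end{Theorem}

This contains \cite[Theorem 1.1]{CD}, where $r<6$ is required unless
$b\equiv0$. For MHD the range $r>6$ seems to be new.

The proof in \cite{CD}, also described in the survey \cite{DL}, is an $H^s$
energy estimate. The four nonlinear terms are expanded by Bony's
decomposition, the pieces are split again by commutators and at the
wavenumber, and the resulting sums over two or three frequencies are bounded
in turn. We estimate the $B^s_{2,\infty}$ norm instead. This requires only
the energy balance of a single shell, and we write the flux into that shell
exactly in terms of increments. The two terms from the momentum equation are
then bounded by one use of H\"older's inequality. The two terms from the
induction equation need one splitting of $u$ and a geometric series. Thus
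the nonlinear analysis consists of the three estimates \eqref{est-I},
\eqref{est-v} and \eqref{est-tail}, and for the NSE of the first one alone.

The ingredients have the following sources. Lemma~\ref{le-comm} is a variant
of the increment identities of Constantin, E and Titi \cite{CET} and of
Duchon and Robert \cite{DR}. Dyadic versions appear in \cite{CCFS}, and were
applied to the regularity of the NSE by Cheskidov and Shvydkoy \cite{CS10}
and by Luo \cite{Luo}. Taking a supremum over shells is an idea from
\cite[Section 4]{CS10} and \cite{CMZ08}. The latter paper is the closest in
method: it starts from the same shell balance for MHD and allows $s$ near
$1$, but expands the commutators into paraproducts. The logarithmic count of
shells in Step (ii) below is that of \cite{CD}; see also
\cite{P,CMZ07,CS14}. What we add is the direct estimate of the flux in
Step (i).

Several other criteria are listed in \cite[Theorem 1.3]{CD}. We record three
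of them in the larger range of $r$. Let
\[
\mathcal T_q=\inf\{t\in(T/2,T):Q_r(t)\ge q\},\qquad \inf\emptyset:=T.
\]

\begin{Theorem}\label{thm:compare}
Theorem~\ref{thm} remains true with \eqref{criterion} replaced by any one of
the conditions below, in which $\gamma>0$ is an absolute constant.
\begin{enumerate}
\item
$\displaystyle\limsup_{q\to\infty}\int_{\mathcal T_q}^T
\|\Delta_q(\nabla\times u)\|_\infty\,dt\le c_r$.
\smallskip
\item
$\displaystyle\limsup_{q\to\infty}\int_{T/2}^T1_{q\le Q_r(t)}
\Big(\lambda_q^{-1+\frac2l+\frac3r}\|u_q\|_r\Big)^l dt
\le\gamma c_r^l\kappa^{l-1}$ for some $l\in[1,\infty)$.
\smallskip
\item
$\displaystyle\limsup_{t\to T-}\|u(t)-u(T)\|_{B^{-1+3/r}_{r,\infty}}
<\tfrac12c_r\kappa$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The bound $r<6$ in \cite{CD} comes from the requirement
$\frac12<s<\frac3r$ in the $H^s$ estimate. The single-shell estimate asks
for $1-\frac3r<s<1$ instead, which is compatible with $s>\frac12$ for every
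finite $r$. We make no claim for $r=\infty$ when $b\not\equiv0$.
\end{Remark}

Section~\ref{sec:pre} contains the notation, two elementary lemmas and the
notion of solution. Both theorems are proved in Section~\ref{sec:reg}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The norm of $L^m(\R^3)$ is $\|\cdot\|_m$, and $(\cdot,\cdot)$ is the scalar
product of $L^2$. Constants implied by $\lesssim$ depend at most on $r$ and
on an exponent $s$, which will be a function of $r$. In particular, they do
not depend on $c_r$. Increments are written
\[
\delta_yg(x)=g(x-y)-g(x).
\]

\subsection{Littlewood--Paley decomposition}
We use the same blocks as \cite{CD}. Fix a smooth radial $\chi\ge0$ that
equals $1$ for $|\xi|\le\frac34$ and $0$ for $|\xi|\ge1$, and set
\[
\Delta_{-1}=\chi(D),\qquad
\Delta_q=\chi(D/\lambda_{q+1})-\chi(D/\lambda_q)\quad(q\ge0),
\qquad D=-i\nabla.
\]
Write $g_q=\Delta_qg$, $g_{\le q}=\sum_{p=-1}^qg_p$, $g_{>q}=g-g_{\le q}$, and
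\[
\|g\|_{B^s_{m,\infty}}=\sup_{q\ge-1}\lambda_q^s\|g_q\|_m.
\]
The Fourier support of $g_{\le q}$ lies in $\{|\xi|\le2\lambda_q\}$, and for
$q\ge0$ that of $g_q$ lies in $\{\frac34\lambda_q\le|\xi|\le2\lambda_q\}$.
For $q\ge0$, the operator $\Delta_q$ is convolution with
$\Phi_q(y)=\lambda_q^3\Phi_0(\lambda_qy)$, where $\Phi_0$ is a Schwartz
function. By scaling,
\begin{equation}\label{moment}
\int_{\R^3}|\nabla\Phi_q(y)|\,|y|^\alpha\,dy\lesssim\lambda_q^{1-\alpha},
\qquad0\le\alpha\le2.
\end{equation}

We need Bernstein's inequalities \cite[Lemma 2.1]{BCD},
\[
\|\nabla g_q\|_m\lesssim\lambda_q\|g_q\|_m,\qquad
\|g_q\|_n\lesssim\lambda_q^{\frac3m-\frac3n}\|g_q\|_m
\qquad(1\le m\le n\le\infty).
\]
If $\nabla\cdot u=0$, then $u_q=(-\Delta)^{-1}\nabla\times(\nabla\times u_q)$
for $q\ge0$. The symbol of $(-\Delta)^{-1}\nabla\times$ is smooth away from
the origin and homogeneous of degree $-1$. Hence \cite[Lemma 2.2]{BCD} there
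is an absolute constant $C_0\ge1$ with
\begin{equation}\label{curl}
\lambda_q\|u_q\|_\infty\le C_0\|\Delta_q(\nabla\times u)\|_\infty,
\qquad q\ge0.
\end{equation}

\begin{Lemma}\label{le-incr}
If $0<s<1$, then $\|\delta_yg\|_2\lesssim|y|^s\|g\|_{B^s_{2,\infty}}$ for
all $y\in\R^3$.
\end{Lemma}

\begin{proof}
By Plancherel's theorem,
$\|\delta_yg_p\|_2\le2\min\{1,\lambda_p|y|\}\|g_p\|_2$. Now sum in $p$, using
$\sum_p\min\{1,\lambda_p|y|\}\lambda_p^{-s}\lesssim|y|^s$.
\end{proof}

For vector fields $a,g,e$ and $q\ge0$, define
\[
\Pi_q(a,g,e)=\int_{\R^3}\int_{\R^3}
\big(\nabla\Phi_q(y)\cdot\delta_ya(x)\big)
\big(\delta_yg(x)\cdot e(x)\big)\,dx\,dy.
\]

\begin{Lemma}\label{le-comm}
If $a,g,e\in H^2$ and $\nabla\cdot a=0$, then
\[
\big(\Delta_q(a\cdot\nabla g),e\big)=(a\cdot\nabla g_q,e)+\Pi_q(a,g,e).
\]
\end{Lemma}

\begin{proof}
Since $a\cdot\nabla g=\sum_i\partial_i(a^ig)$, we can put the derivative on
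the kernel:
\[
\Delta_q(a\cdot\nabla g)(x)-(a\cdot\nabla g_q)(x)
=\int_{\R^3}\big(\nabla\Phi_q(y)\cdot\delta_ya(x)\big)\,g(x-y)\,dy.
\]
Here $g(x-y)$ may be replaced by $\delta_yg(x)$, because
$\int\nabla\Phi_q(y)\cdot\delta_ya(x)\,dy=\nabla\cdot a_q(x)=0$. Take the
scalar product with $e$.
\end{proof}

\subsection{Definition of solutions}
The terminology is that of \cite{CD}.

\begin{Definition}
Divergence free fields $u,b\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$ form a
\emph{weak solution} on $[0,T]$ if they satisfy \eqref{MHD} when tested
against smooth, compactly supported, divergence free fields. The solution is
\emph{regular} on an interval if, for some $\sigma>\frac12$, the $H^\sigma$
norms of $u(t)$ and $b(t)$ are finite and continuous there.
\end{Definition}

By weak continuity, a weak solution is bounded in $L^2$ on $[0,T]$. We also
use the classical smoothing property of strong solutions (see \cite{ST}): a
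solution that is regular on $(0,T)$ satisfies
\begin{equation}\label{smooth}
u,b\in C^1((0,T);H^m)\qquad\text{for every }m\ge0.
\end{equation}
As in \cite{CD}, this only serves to justify computations at times $t<T$.

\section{Regularity criterion}\label{sec:reg}

Let $w=(u,b)$ be a weak solution on $[0,T]$ that is regular on $(0,T)$. Put
$s=1-\frac1{2r}$ if $r<\infty$ and $s=\frac34$ if $r=\infty$, so that
$\frac34\le s<1$. Define
\begin{gather*}
\B(t)=\Big\{p\ge-1:\ \lambda_p^{-1+\frac3r}\|u_p(t)\|_r\ge c_r\kappa\Big\},\\
f(t)=\sum_{p\in\B(t)}\lambda_p\|u_p(t)\|_\infty,\qquad
A(t)=\|w(t)\|_{B^s_{2,\infty}}.
\end{gather*}
By \eqref{smooth}, the set $\B(t)$ is finite for $0<t<T$, and the functions
$f$ and $A$ are measurable and locally bounded on $(0,T)$. Every $q\in\B(t)$
satisfies $q\le Q_r(t)$. Therefore \eqref{criterion} implies
\begin{equation}\label{criterion-B}
\limsup_{q\to\infty}\int_{T/2}^T1_{q\in\B(t)}
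\|\Delta_q(\nabla\times u)\|_\infty\,dt\le c_r,
\end{equation}
and this weaker hypothesis is the only one we use.

\subsection{Proof of Theorem~\ref{thm}}
In Step (i) we bound the growth of the energy of one shell in terms of $f$
and $A$. In Step (ii) we bound the integral of $f$ by a small multiple of the
logarithm of $\sup A$. Step (iii) combines the two.

\medskip
\noindent{\bf Step (i):} The energy of one shell.

\begin{Proposition}\label{prop}
Let $E_q=\lambda_q^{2s}\|w_q\|_2^2$. There is $C_1>0$, depending only on
$r$, such that on $(0,T)$
\begin{equation}\label{shell}
\frac{d}{dt}E_q+\kappa\lambda_q^2E_q
\le C_1\big(f+c_r\kappa\lambda_q^2\big)A^2,\qquad q\ge0.
\end{equation}
\end{Proposition}

\begin{proof}
Apply $\Delta_q$ to the first two equations in \eqref{MHD}, take the scalar
products with $u_q$ and $b_q$, and add. The pressure drops out. We use
Lemma~\ref{le-comm} on the four nonlinear terms. Since $u$ and $b$ are
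divergence free,
\[
(u\cdot\nabla u_q,u_q)=(u\cdot\nabla b_q,b_q)
=(b\cdot\nabla b_q,u_q)+(b\cdot\nabla u_q,b_q)=0,
\]
and what remains is
\begin{equation}\label{balance}
\frac12\frac{d}{dt}\|w_q\|_2^2+\nu\|\nabla u_q\|_2^2+\mu\|\nabla b_q\|_2^2
=I+J(u),
\end{equation}
where
\[
I=\Pi_q(b,b,u_q)-\Pi_q(u,u,u_q),\qquad
J(a)=\Pi_q(b,a,b_q)-\Pi_q(a,b,b_q).
\]
The dissipation in \eqref{balance} is at least
$\frac9{16}\kappa\lambda_q^2\|w_q\|_2^2$. So it suffices to prove
\[
|I|+|J(u)|\lesssim L\lambda_q^{-2s}A^2,\qquad
\text{where }L=f+c_r\kappa\lambda_q^2.
\]

Let $S=\{p\ge q+3:p\notin\B\}$. For $p\notin\B$, Bernstein's inequality gives
$\lambda_p\|u_p\|_\infty\lesssim c_r\kappa\lambda_p^2$. Hence
\begin{equation}\label{Lip}
\sum_{p\notin S}\lambda_p\|u_p\|_\infty
\lesssim f+\sum_{p\le q+2}c_r\kappa\lambda_p^2\lesssim L.
\end{equation}
In particular $\lambda_q\|u_q\|_\infty\lesssim L$. By H\"older's inequality,
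Lemma~\ref{le-incr} and \eqref{moment},
\begin{equation}\label{est-I}
|I|\le\|u_q\|_\infty\int_{\R^3}|\nabla\Phi_q(y)|\,\|\delta_yw\|_2^2\,dy
\lesssim\|u_q\|_\infty\lambda_q^{1-2s}A^2\lesssim L\lambda_q^{-2s}A^2.
\end{equation}
If $b\equiv0$, then $J=0$ and the proof is complete.

Now let $r<\infty$. Write $u=v+\sum_{p\in S}u_p$ with
$v=\sum_{p\notin S}u_p$. The functional $J$ is linear and continuous on
$L^2$, because $b\in L^2$ and $b_q\in L^\infty$, so we may apply it term by
term. By \eqref{Lip}, $\|\delta_yv\|_\infty\lesssim L|y|$. Using
Lemma~\ref{le-incr} and \eqref{moment} again,
\begin{equation}\label{est-v}
|J(v)|\lesssim L\|b_q\|_2\int_{\R^3}|\nabla\Phi_q(y)|\,|y|\,
\|\delta_yb\|_2\,dy\lesssim L\lambda_q^{-2s}A^2.
\end{equation}

Finally, let $p\in S$. For each $y$, the product $\delta_yu_p\otimes b_q$ has
Fourier support in the region
$|\xi|\ge\frac34\lambda_p-2\lambda_q\ge\frac12\lambda_p$, so its components
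are orthogonal to those of $\delta_yb_{\le p-2}$. We may therefore replace
$\delta_yb$ by $\delta_yb_{>p-2}$ in $J(u_p)$. Note that
$\|b_{>p-2}\|_2\lesssim\lambda_p^{-s}A$. H\"older's inequality,
\eqref{moment} with $\alpha=0$, the fact that $p\notin\B$, and Bernstein's
inequality give
\begin{equation}\label{est-tail}
\begin{split}
|J(u_p)|&\lesssim\lambda_q\,\|u_p\|_r\,\|b_{>p-2}\|_2\,
\|b_q\|_{\frac{2r}{r-2}}\\
&\lesssim\lambda_q\cdot c_r\kappa\lambda_p^{1-\frac3r}\cdot\lambda_p^{-s}A
\cdot\lambda_q^{\frac3r-s}A
\le(\lambda_q/\lambda_p)^{s-1+\frac3r}\,L\lambda_q^{-2s}A^2,
\end{split}
\end{equation}
where $\frac{2r}{r-2}=\infty$ if $r=2$. Since $s-1+\frac3r=\frac5{2r}>0$, the
sum over $p\in S$ is $\lesssim L\lambda_q^{-2s}A^2$.
\end{proof}

\noindent{\bf Step (ii):} Counting the shells. For $T/2\le t<T$ let
\[
Y(t)=1+\sup_{T/2\le\tau\le t}A(\tau)^2<\infty.
\]
From here on, $K$ stands for positive constants that may depend on the
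solution and on $T,\kappa,r,c_r$, but not on time or on the shell index.

\begin{Proposition}\label{prop2}
If \eqref{criterion-B} holds, then
\[
\int_{T/2}^tf(\tau)\,d\tau\le K+6C_0c_r\ln Y(t),\qquad T/2\le t<T.
\]
\end{Proposition}

\begin{proof}
By \eqref{curl} and \eqref{criterion-B}, there is $q_0\ge0$ such that each
shell $p>q_0$ contributes at most $2C_0c_r$ to the integral. The shells
$p\le q_0$ together contribute at most $K$, because
$\lambda_p\|u_p\|_\infty\lesssim\lambda_p^{5/2}\|u\|_2$. A shell $p>q_0$
contributes only if $p\in\B(\tau)$ for some $\tau\in[T/2,t]$. In that case,
by Bernstein's inequality and $s\ge\frac34$,
\[
c_r\kappa\le\lambda_p^{-1+\frac3r}\|u_p(\tau)\|_r
\lesssim\lambda_p^{\frac12}\|u_p(\tau)\|_2
\le\lambda_p^{-\frac14}Y(t)^{\frac12}.
\]
Thus $2^p\le KY(t)^2$, and there are at most $K+3\ln Y(t)$ such shells.
\end{proof}

\noindent{\bf Step (iii):} Conclusion. Assume \eqref{criterion-B} with
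\[
c_r\le c_r^*:=\frac1{24C_0C_1}.
\]
Multiply \eqref{shell} at time $\tau$ by $e^{-\kappa\lambda_q^2(t-\tau)}$ and
integrate over $[T/2,t]$. Since
$\int_{T/2}^t\kappa\lambda_q^2e^{-\kappa\lambda_q^2(t-\tau)}d\tau\le1$,
$C_1c_r\le\frac12$ and $E_q(T/2)\le A(T/2)^2$, we get
\[
1+E_q(t)\le K+C_1\int_{T/2}^tfY\,d\tau+\frac12Y(t),\qquad q\ge0.
\]
This holds for $q=-1$ too, as $w$ is bounded in $L^2$. The right side is
independent of $q$ and nondecreasing in $t$, so it is an upper bound for
$Y(t)$. Hence $Y(t)\le K+2C_1\int_{T/2}^tfY\,d\tau$. Gr\"onwall's inequality
and Proposition~\ref{prop2} give
\[
\ln Y(t)\le K+2C_1\int_{T/2}^tf\,d\tau
\le K+12C_0C_1c_r\ln Y(t)\le K+\frac12\ln Y(t).
\]
Therefore $A$ is bounded on $[T/2,T)$.

It remains to pass to the endpoint. By \eqref{MHD}, Bernstein's inequality
and the $L^2$ bound on $w$, each $\partial_tw_q$ is bounded in $L^2$ on
$[T/2,T)$. Together with weak continuity, this gives
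$w_q\in C([T/2,T];L^2)$. For $\frac12<\sigma<s$ we have
$\|w_q\|_{H^\sigma}\le K\lambda_q^{\sigma-s}$ on $[T/2,T]$, so the series
$\sum_qw_q$ converges in $C([T/2,T];H^\sigma)$. In view of \eqref{smooth},
the solution is regular on $(0,T]$. \qed

\subsection{Alternative versions of the criterion}
To prove Theorem~\ref{thm:compare}, we check that each of its conditions
implies \eqref{criterion-B}.

\medskip
\noindent{\bf Condition (1).} If $t\in(T/2,T)$ and $q\in\B(t)$, then
$Q_r(t)\ge q$, and so $t\ge\mathcal T_q$.

\medskip
\noindent{\bf Condition (2).} By Bernstein's inequality there is an absolute
$\gamma>0$ such that
$\gamma\|\Delta_q(\nabla\times u)\|_\infty\le\lambda_q^{1+3/r}\|u_q\|_r$.
For $q\in\B(t)$, multiply the right side by
$\big(\lambda_q^{-1+3/r}\|u_q\|_r/(c_r\kappa)\big)^{l-1}\ge1$. This yields
\[
\gamma\,1_{q\in\B(t)}\|\Delta_q(\nabla\times u)\|_\infty
\le(c_r\kappa)^{1-l}\,1_{q\le Q_r(t)}
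\Big(\lambda_q^{-1+\frac2l+\frac3r}\|u_q\|_r\Big)^l,
\]
and we integrate in time.

\medskip
\noindent{\bf Condition (3).} By the triangle inequality, there are
$t_0\in(T/2,T)$ and $\theta<c_r\kappa$ such that
$\|u(t)-u(t_0)\|_{B^{-1+3/r}_{r,\infty}}\le\theta$ for $t_0\le t<T$. By
\eqref{smooth}, $\lambda_q^{-1+3/r}\|u_q\|_r\to0$ uniformly on $[T/2,t_0]$ as
$q\to\infty$. Hence a sufficiently large $q$ lies in $\B(t)$ for no
$t\in[T/2,T)$, and the integral in \eqref{criterion-B} vanishes. \qed

\end{document}
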